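# Pseudo-trisections from handle decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fushida-Hardy's theorem that every trisection of the boundary of a compact 4-manifold extends to a pseudo-trisection. The proof gives the $i$-handles to the $i$th sector and then drills out arcs. We show that the accompanying uniqueness theorem, and with it the classification by diagrams, is false as stated. We then prove two corrected versions: one adds a hypothesis on the sectors, and the other adds a move.

## 1. Introduction

Gay and Kirby [GK1] showed that closed oriented 4-manifolds have trisections, unique up to stabilisation, and proved a relative version in which the boundary carries an open book. Fushida-Hardy [FH] replaced the open book by a decomposition into three handlebodies, as studied by Koenig [Ko], and called the resulting structures *pseudo-trisections*. Three main theorems are stated in [FH]: existence, uniqueness, and a classification by diagrams. We first prove the existence theorem [FH, Theorem 1.1] at full strength.

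**Theorem 1.1.** *Let $X$ be a compact connected oriented smooth 4-manifold with non-empty connected boundary $Y$. Every trisection of $Y$ is the restriction of a pseudo-trisection of $X$.*

The proof in [FH] starts from a relative trisection, and hence from an open book. It applies Koenig's stable equivalence theorem to the boundary, and then undoes stabilisations by a diagrammatic move, the *boundary stabilisation shift*. The trivial trisection of $S^3$ is treated separately. Our proof needs none of this. It has two steps, and its only input is the existence of handle decompositions.

The uniqueness theorem [FH, Theorem 1.2] asserts that internal, boundary and Heegaard stabilisations relate any two pseudo-trisections of $X$. We cannot reprove it, because it is false.

**Theorem 1.2.** *Consider pseudo-trisections up to the three stabilisations and their inverses, diffeomorphism, and relabelling of sectors.*

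1. *$B^2\times S^2$ has two inequivalent pseudo-trisections with the same boundary trisection.*
2. *Every $X$ as in Theorem 1.1 has infinitely many inequivalent pseudo-trisections.*

The cause is that the definition does not control how $Y_i=X_i\cap Y$ sits in the sector $X_i$. Say that a pseudo-trisection has *collared sectors* if each $X_i$ is a collar on $Y_i$ with 1-handles attached. Relative trisections with non-empty binding have this property, as do the pseudo-trisections built for Theorem 1.1. Uniqueness can be restored in either of two ways.

**Theorem 1.3.** *Any two pseudo-trisections of $X$ with collared sectors become isotopic after internal, boundary and Heegaard stabilisations.*

**Theorem 1.4.** *Any two pseudo-trisections of $X$ become isotopic after internal, boundary and Heegaard stabilisations and boundary stabilisation shifts.*

The classification by diagrams [FH, Theorem 1.3] fails for the same reason, and is repaired in the same two ways. Theorems 1.3 and 1.4 rest on Cerf's theorem on handle moves, and Theorem 1.3 also uses Koenig's theorem. No theorem about trisections of 4-manifolds is assumed in Theorems 1.1–1.4.

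Several ideas come from earlier work. Building trisections from handles and following them through Cerf's moves is the method of [GK1], and Proposition 4.4 adapts the uniqueness proof given there. Improving a decomposition by reassigning neighbourhoods of arcs appears in the examples of [GK1]. It is also a special case of the modifications used by Courte, Moussard, Ren and Zhou [CMRZ] to construct multisections and to reprove a 5-dimensional analogue of Theorem 1.1 due to Lambert-Cole and Miller [LM]. Lemma 2.4(1) is Koenig's, and the end of the proof of Theorem 1.3 is modelled on the "fake Heegaard stabilisation" of [Ko]. The shift and Example 3.6 come from [FH].

### Conventions

Throughout, $X$ and $Y$ are as in Theorem 1.1, $I=[0,1]$, and sectors are indexed modulo 3. A *handlebody* is a copy of $\natural^k(S^1\times B^{n-1})$. Arcs and disks are neatly embedded, $N(\cdot)$ is a thin closed neighbourhood, and corners are rounded without comment. With arguments, $H_k(\cdot,\cdot)$ denotes integral homology. All statements about [FH] refer to the arXiv text of January 2024, which we have not compared with the journal version.

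### Organisation of the paper

Section 2 collects facts about handles and 3-manifold trisections. Section 3 proves Theorems 1.1 and 1.2; from Section 2 it needs only Theorem 2.1(1) and Definition 2.2. Section 4 proves Theorems 1.3 and 1.4, and Section 5 treats diagrams.

## 2. Handles and trisections of 3-manifolds

In this section we state the results that we quote, and show how to simplify one sector of a trisected 3-manifold.

### 2.1. Handle decompositions

A *cobordism* is a compact connected oriented manifold $W$ whose boundary consists of two non-empty parts $\partial_\pm W$, joined by a product side. If the two parts meet along their boundaries, we insert a collar there to serve as the side. A *handle decomposition* is always relative to $\partial_-W$, ordered by index, and without handles of index $0$ or $\dim W$.

**Theorem 2.1.** *Let $W$ be a cobordism of dimension 3 or 4.*

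1. *$W$ has a handle decomposition.*
2. *(Cerf) Any two are related, through handle decompositions, by isotopies, slides of handles over handles of the same index, and creations or deletions of a cancelling pair inside a ball.*

See [Ce] and [GS, §4.2], and for the avoidance of extreme indices [Ki] and [GK2, Theorems 1.3 and 1.4, and §4].

In dimension 3, the level between the 1-handles and the 2-handles defines a *Heegaard splitting* of $W$. Part (2) then gives the Reidemeister–Singer theorem: any two Heegaard splittings have isotopic stabilisations. The version for closed 3-manifolds follows by deleting two balls.

### 2.2. 3-manifold trisections and stabilisation

**Definition 2.2** [Ko]. A *trisection* of $Y$ is a decomposition into handlebodies $Y_1,Y_2,Y_3$ such that the $\Sigma_i=Y_{i-1}\cap Y_i$ are connected surfaces whose common boundary is the link $B=Y_1\cap Y_2\cap Y_3$. It is *trivial* if every $Y_i$ is a ball.

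To *stabilise* along a non-separating arc $\alpha\subset\Sigma_i$, give $N(\alpha)$ to $Y_{i+1}$. This attaches a 1-handle to $Y_{i+1}$, cuts $\Sigma_i$ along $\alpha$, and adds a band to each of the other two surfaces. The other two handlebodies change only by isotopy.

To *destabilise*, take a disk $D\subset Y_i$ whose boundary consists of a non-separating arc in $\Sigma_i$ and a non-separating arc in $\Sigma_{i+1}$. An arc $a\subset D$ joining the two points of $D\cap B$ divides $D$ into halves $D_\pm$ adjacent to $Y_{i\pm1}$. Thicken $D$ to $D\times J$, where $J=[-1,1]$, and give $D_\pm\times J$ to $Y_{i\pm1}$. This cuts $Y_i$ along $D$ and adds the band $a\times J$ to $\Sigma_{i-1}$.

Stabilising along the cocore of that band undoes the destabilisation. Conversely, destabilising along a meridian disk of $N(\alpha)$ undoes a stabilisation.

**Theorem 2.3** (Koenig [Ko, Theorem 3]). *Any two non-trivial trisections of $Y$ become isotopic after stabilisations.*

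Call $Y_i$ a *product* if $(Y_i,\Sigma_i)\cong(\Sigma_i\times I,\Sigma_i\times0)$.

**Lemma 2.4.** *Given a trisection of $Y$ and an index $i$, one can successively*

1. *make $\Sigma_i$ a disk by stabilisations,*
2. *make $Y_i$ a product by further stabilisations,*
3. *make $Y_i$ a ball and $\Sigma_i$ a disk by destabilisations.*

*Proof.* For (1), stabilise along arcs that cut $\Sigma_i$ into a disk.

For (2), write $Y_i=F\times I$ with $F$ a connected planar surface. Since $\Sigma_i$ is a disk, we may assume that $F\times0$ consists of $\Sigma_i$ and some bands. Their cores are arcs in $\Sigma_{i+1}$. Together they do not separate it, because $\partial Y_i-(F\times0)$ is connected. Stabilising along them makes $\Sigma_i=F\times0$.

For (3), destabilise along the disks $c\times I$, where the arcs $c$ cut $F$ into a disk. ∎

## 3. Pseudo-trisections

In this section we construct pseudo-trisections with prescribed boundary. We then find two invariants that no stabilisation can change.

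### 3.1. Pseudo-trisections and collared pairs

We consider decompositions $X=X_1\cup X_2\cup X_3$ that are products near $Y$ and look like three sectors of a disk transverse to their triple intersection. Write
$$Y_i=X_i\cap Y,\qquad H_i=X_{i-1}\cap X_i,\qquad \Sigma_i=H_i\cap Y,\qquad \Sigma_C=X_1\cap X_2\cap X_3.$$
Then $\partial X_i=Y_i\cup H_i\cup H_{i+1}$ and $\partial H_i=\Sigma_C\cup\Sigma_i$.

**Definition 3.1** [FH, Definition 3.2]. The decomposition is a *pseudo-trisection* if the $X_i$ and $H_i$ are handlebodies, $\Sigma_C$ is connected, and $(Y_1,Y_2,Y_3)$ is a trisection of $Y$.

**Definition 3.2.** A pair $(Z,F)$ with $F\subset\partial Z$ is *collared* if $Z$ is obtained from $F\times I$, where $F=F\times0$, by attaching 1-handles to $F\times1$. A pseudo-trisection is *fully collared* if all six pairs $(X_i,Y_i)$ and $(H_i,\Sigma_i)$ are collared.

Suppose the boundary is a trisection. Then $Y_i\times I$ and $\Sigma_i\times I$ are handlebodies, so $X_i$ or $H_i$ is a handlebody whenever its pair is collared. In the other direction, $(Z,F)$ is collared whenever $Z$ is a handlebody and $F$ is a ball of codimension 0 in $\partial Z$, since $F$ can be moved onto the 0-handle.

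To *transfer* an arc $\alpha$ to $X_j$ is to add $N(\alpha)$ to $X_j$ and remove its interior from the other sectors.

**Lemma 3.3.** *Let $\alpha$ be any arc in $H_i$ with ends on $\Sigma_C$, and transfer it to $X_{i+1}$. Then $H_i$ is replaced by the exterior of $\alpha$, and $\Sigma_C$ gains a tube. Each of $X_{i+1}$, $H_{i-1}$ and $H_{i+1}$ gains a 1-handle away from $Y$. The sectors $X_{i-1}$ and $X_i$ change only by isotopy.*

*Proof.* Write $N(\alpha)=\alpha\times B^3$, meeting $H_i$ in $\alpha\times B^2$. This is the 1-handle added to $X_{i+1}$. The products of $\alpha$ with the two hemispheres of $\partial B^3$ are the 1-handles added to $H_{i\pm1}$, and its product with the equator is the tube. Each of the other two sectors only has a groove cut along an arc in its boundary. ∎

### 3.2. Existence

We prove a slightly stronger statement.

**Theorem 1.1.** *Every trisection $(Y_1,Y_2,Y_3)$ of $Y$ is the restriction of a fully collared pseudo-trisection of $X$.*

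*Proof. Step 1: give the $i$-handles to $X_i$.* In a collar $Y\times I$ of $Y=Y\times0$, put $Z_1=Y_1\times I$ and $Z_2=Y_2\times I$. The rest of $X$ is a cobordism from $(Y_1\cup Y_2)\times1$ to $Y_3$, with side $\partial Y_3\times I$. Choose a handle decomposition of it.

Move the feet of the 1-handles onto $Z_1$. The 2-handles are then attached along a link $L$ in a connected 3-manifold $M\cup(Y_2\times1)$, where $M$ is $Y_1\times1$ surgered by the 1-handles. The two parts meet in $\Sigma_2\times1$. Isotope $L$ so that it is transverse to this surface and every component meets it. Take the 2-handles thin, and set
$$X_1=Z_1\cup\{\text{1-handles}\},\qquad X_2=Z_2\cup\{\text{2-handles}\},\qquad X_3=\overline{X-(X_1\cup X_2)}.$$
Then $X_i\cap Y=Y_i$, and each pair $(X_i,Y_i)$ is collared:

- For $X_1$ this is immediate.
- Each 2-handle is a 4-ball meeting $Z_2$ in $m\geq1$ disjoint 3-balls. Adding it to $Z_2$ amounts to attaching $m-1$ 1-handles.
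- $X_3$ consists of a collar on $Y_3$ and the 3-handles, which upside down are 1-handles.

The surface $\Sigma_C$ consists of $B\times I$ and a copy of $\Sigma_2$ tubed along the arcs $L\cap M$, so it is connected. Hence $H_i$ has connected boundary. It has no closed component, being a proper subset of the connected 3-manifold $\partial X_i$. So each $H_i$ is connected.

*Step 2: drill the $H_i$.* Regard $H_1$ as a cobordism from $\Sigma_C$ to $\Sigma_1$ and choose a handle decomposition. Transfer the cores of its 1-handles, extended to $\Sigma_C$, to $X_2$. What remains of $H_1$ is a collar on $\Sigma_1$ with the upside-down 2-handles attached, so $(H_1,\Sigma_1)$ is now collared. By Lemma 3.3, all pieces stay connected, the other collared pairs stay collared, and nothing changes on $Y$.

Repeat this for $H_2$ and $H_3$. All six pairs are now collared, so the $X_i$ and $H_i$ are handlebodies. ∎

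### 3.3. Stabilisations and their invariants

**Definition 3.4** [FH, §3.4]. The three *stabilisations* are the following transfers.

- *Internal:* a boundary parallel arc in $H_i$ with ends on $\Sigma_C$ is transferred to $X_{i+1}$.
- *Boundary:* a non-separating arc in $\Sigma_i$ is transferred to $X_{i+1}$.
- *Heegaard:* a boundary parallel arc in $Y_i$ with ends on $\Sigma_i$ is transferred to $X_{i-1}$.

**Proposition 3.5.** *For each $i$, no stabilisation changes the subgroup*
$$G_i=\operatorname{im}\big(H_2(X_i,Y_i)\to H_2(X,Y)\big)$$
*or the isomorphism type of the torsion subgroup of $H_1(X_i,Y_i)$.*

*Proof.* Let $(Z,F)$ and $(Z',F')$ denote the pair $(X_i,Y_i)$ before and after the move.

Suppose first that this sector receives the arc. For an internal stabilisation, $F'=F$ and $Z'$ is $Z$ with a 1-handle attached. The inclusion of pairs is then an isomorphism on second homology, and adds a summand $\mathbb Z$ to first homology. For the other two moves, $F'=F\cup h$ and $Z'=Z\cup(h\times I)$ for a 3-dimensional 1-handle $h$. The inclusion is then a homology isomorphism, by excision.

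Otherwise, $Z$ is unchanged or loses a neighbourhood of an arc in $\partial Z$. So $Z'\hookrightarrow Z$ is a homotopy equivalence. The same holds for $F'\hookrightarrow F$, except in a Heegaard stabilisation along an arc in $F$, where $F$ is $F'$ with a 2-handle attached. In every case $H_0(F,F')=H_1(F,F')=0$. By the exact sequence of the triple $(Z,F,F')$, the map
$$H_k(Z',F')\cong H_k(Z,F')\longrightarrow H_k(Z,F)$$
is onto for $k=2$ and bijective for $k=1$.

Thus the torsion is unchanged. All these maps are induced by inclusions inside $(X,Y)$, so $G_i$ is unchanged too. ∎

**Example 3.6** [FH, §3.3]. Let $X=B^2\times S^2$, and let $S_\pm\subset S^2$ be the hemispheres. The 4-balls $B^2\times S_\pm$ meet in a solid torus. Let $X_3$ be a small half-ball around a point on the boundary of that solid torus, and let $X_1,X_2$ be what remains of the two 4-balls.

Then $H_2,Y_1,Y_2$ are solid tori and $H_1,H_3,Y_3$ are balls. The surface $\Sigma_2$ is a punctured torus, and the other three are disks. So this is a pseudo-trisection. The pair $(X_1,Y_1)$ contains a disk $B^2\times\{\mathrm{pt}\}$, which generates $H_2(X,Y)\cong\mathbb Z$. Hence $G_1\neq0$.

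*Proof of Theorem 1.2.* (1) By Theorem 1.1, the boundary trisection of Example 3.6 also extends to a pseudo-trisection with collared sectors. There $H_2(X_i,Y_i)=0$, so every $G_i$ vanishes. By Proposition 3.5, the two are inequivalent.

(2) Fix $n\geq1$ and a solid torus $V\subset Y$. Let $Y_1$ be a neighbourhood of a knot in $\operatorname{int}V$ with winding number $n$. Divide $\partial Y_1$ into a disk and its complement, and regard the exterior of $Y_1$ as a cobordism between these. A Heegaard splitting of it completes $Y_1$ to a trisection of $Y$.

In a longer collar $Y\times[0,3]$, put
$$Z_1=(Y_1\times[0,2])\cup(V\times[2,3]).$$
Then $Z_1\cong S^1\times B^3$ and $H_1(Z_1,Y_1)\cong\mathbb Z/n$. Run the proof of Theorem 1.1 with this $Z_1$, replacing $Y_1\times1$ by the connected 3-manifold $\partial Z_1-(Y\times[0,1))$. The result is a pseudo-trisection in which $X_1$ is $Z_1$ with 1-handles attached away from $Y$, and the other two sectors are collared. The torsion of $\bigoplus_iH_1(X_i,Y_i)$ is therefore $\mathbb Z/n$. By Proposition 3.5, different $n$ give inequivalent pseudo-trisections. ∎

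**Remark 3.7.** The last step of the uniqueness proof in [FH] assumes that a pseudo-trisection induces a handle decomposition in the way that a relative trisection does. That needs collared sectors. In Example 3.6, $X_1$ is instead a collar on $Y_1$ with a 2-handle attached.

## 4. Uniqueness of pseudo-trisections

In this section we prove Theorems 1.3 and 1.4, by reducing both to fully collared pseudo-trisections with a common boundary.

From now on, the arc of an internal or Heegaard stabilisation is taken to be parallel into $\Sigma_C$ or $\Sigma_i$ respectively. Such an arc can be shrunk and moved to any point of that connected surface. These moves are therefore unique up to isotopy for each index, and commute with all other stabilisations.

### 4.1. Boundary stabilisation shift

Stabilisations of $Y$ lift to $X$ as boundary stabilisations. Destabilisations lift by the following move, a geometric form of [FH, Definition 4.11].

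**Definition 4.1.** Let $D\subset Y_i$ be a destabilising disk, as in Subsection 2.2. Choose a collar $Y\times[0,\varepsilon]$ on which the pseudo-trisection is a product. The *(boundary stabilisation) shift* along $D$ gives $D_\pm\times J\times[0,\varepsilon]$ to $X_{i\pm1}$.

**Lemma 4.2.** *Boundary stabilisations and shifts produce pseudo-trisections. Any of the six pairs that is collared before the move is collared after it.*

*Proof.* Say that $(Z,F)$ is *enlarged* if $F$ gains a 1-handle $h$ and $Z$ gains $h\times I$. Say that it is *cut* if $F$ loses a 1-handle while $Z$ keeps its diffeomorphism type. Both moves add a band to $\Sigma_C$, and they change the following pairs.

| Move | Enlarged | Cut |
|---|---|---|
| Boundary stabilisation along $\alpha\subset\Sigma_i$ | $(X_{i+1},Y_{i+1})$, $(H_{i\pm1},\Sigma_{i\pm1})$ | $(H_i,\Sigma_i)$ |
| Shift along $D\subset Y_i$ | $(H_{i-1},\Sigma_{i-1})$ | $(X_i,Y_i)$, $(H_i,\Sigma_i)$, $(H_{i+1},\Sigma_{i+1})$ |

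The first row follows as in Lemma 3.3, with $B^3$ replaced by a half-ball.

In a shift, $X_i$ loses only a collar on $D\times J\subset\partial X_i$. Each of $X_{i\pm1}$ and $Y_{i\pm1}$ gains a ball attached along a ball in its boundary, so these pairs are unchanged. The handlebody $H_{i-1}$ gains $a\times J\times[0,\varepsilon]$. In each of $H_i$ and $H_{i+1}$, a groove is cut along an arc of $\partial D$, and a collar is attached to the wall of the groove. This gives the second row.

So all pieces remain handlebodies. Enlarging clearly keeps a pair collared. So does cutting: if $F=F'\cup h$, then $F\times I$ is $F'\times I$ with the 1-handle $h\times I$ attached. ∎

**Lemma 4.3.** *Boundary stabilisations and shifts turn any pseudo-trisection into a fully collared one with isotopic boundary.*

*Proof.* For $i=1,2,3$ in turn, lift the moves of Lemma 2.4 to $X$. When $Y_i$ is a ball and $\Sigma_i$ is a disk, the pairs $(X_i,Y_i)$ and $(H_i,\Sigma_i)$ are collared. Then undo all the moves on $Y$ in reverse order, again lifting each step. By Lemma 4.2, each pair stays collared once it has become so. ∎

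### 4.2. Uniqueness with fixed boundary

**Proposition 4.4.** *Let $\tau$ be a trisection of $Y$ in which $Y_2$ is a product. Any two fully collared pseudo-trisections restricting to $\tau$ become isotopic after internal stabilisations.*

*Proof.* Since internal stabilisations commute, having a common internal stabilisation is an equivalence relation. We call its classes *stable classes*.

Thicken $\Sigma_1$, and regard $X$ as a cobordism from $Y_1$ to $Y_3$ with side
$$(\Sigma_1\times I)\cup Y_2=(\Sigma_1\cup\Sigma_2)\times I.$$
A handle decomposition $\mathcal H$ divides $X$ into layers $U,W,U'$ containing the 1-, 2- and 3-handles. Write $W=(M\times I)\cup\{\text{2-handles}\}$, with attaching link $L\subset M$.

A *splitting* $K$ of $\mathcal H$ is a Heegaard splitting of the exterior of $L$, viewed as a cobordism from $\Sigma_1$ to $\Sigma_2\sqcup\partial N(L)$. It gives $M=K_1\cup K_2$, where $(K_1,\Sigma_1)$ is collared and $K_2$ is built by attaching 1-handles to $N(L)$ and a collar on $\Sigma_2$. For $t\in I$, put
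$$X_1=U\cup(K_1\times[0,t]),\quad X_2=(K_2\times I)\cup\{\text{2-handles}\},\quad X_3=(K_1\times[t,1])\cup U'.$$

Here $X_1\cong U$ and $X_3\cong U'$ are handlebodies. The sector $X_2$ is built by attaching 1-handles to a collar on $Y_2$ and one 4-ball for each component of $L$. Also $H_1\cong K_1$ and $H_2\cong K_2$, while $H_3$ is $K_2$ with the solid tori $N(L)$ reglued. So this is a pseudo-trisection $\mathcal T(\mathcal H,K)$. Its isotopy class does not depend on $t$. Turning $\mathcal H$ upside down gives the same decomposition with $X_1$ and $X_3$ exchanged.

*Step 1: a fully collared pseudo-trisection restricting to $\tau$ stabilises to some $\mathcal T(\mathcal H,K)$.* Since $(X_2,Y_2)$ is collared, we can write $(X_2,Y_2)=(G\times I,\Sigma_2\times I)$ with $(G,\Sigma_2)$ collared. Then $\overline{\partial X_2-Y_2}$, as a cobordism from $\Sigma_2$ to $\Sigma_3$, has two Heegaard splittings: one into two copies of $G$, and one into $H_2$ and $H_3$.

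By Lemma 3.3, an internal stabilisation along an arc in $H_3$ stabilises the second splitting, without changing $X_2$ or the collared property. By Reidemeister–Singer we may thus assume that the second splitting is an $n$-fold stabilisation of the first. An isotopy of splittings extends over $X_2$ through a collar, so
$$(X_2;H_2,H_3)\cong(G\times I;\,G\times0,\,G\times1)\ \natural\ \natural^n\,(B^2\times B^2;\,S^1\times B^2,\,B^2\times S^1).$$

Each summand $B^2\times B^2$ is a collar on $S^1\times B^2$ with a 2-handle attached along the core. So $X_2$ is $H_2\times I$ with 2-handles attached along the cores of $n$ solid torus summands. Thicken $H_1$ and take $U=X_1$, $W=X_2\cup(H_1\times I)$, $U'=X_3$ and $K=(H_1,H_2)$. Because $(X_1,Y_1)$, $(X_3,Y_3)$ and $(H_1,\Sigma_1)$ are collared, this is a handle decomposition with a splitting.

*Step 2: the stable class of $\mathcal T(\mathcal H,K)$ does not depend on $K$.* An isotopy of $K$ induces an isotopy of $\mathcal T(\mathcal H,K)$. A stabilisation of $K$ moves $N(c)$ from $K_1$ to $K_2$, for an arc $c$ parallel into $K_1\cap K_2$. It therefore moves $N(c)\times I$ into $X_2$. With $t=\frac12$, this is the internal stabilisation along $c\times\frac12\subset H_1$. Now apply Reidemeister–Singer.

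*Step 3: the stable class does not depend on $\mathcal H$.* We check the moves of Theorem 2.1(2), choosing $K$ as we please by Step 2. An isotopy of $\mathcal H$ carries the construction along. Slides of 1-handles or 3-handles only change the decomposition of $U$ or $U'$, which plays no role.

Consider a slide of one 2-handle over another along an arc $c$. By splitting the exterior of $L\cup c$, choose $K$ so that $N(c)$ is one of the 1-handles of $K_2$. The two attaching circles and $c$ have a genus 2 neighbourhood, which is also a neighbourhood of the two new attaching circles joined by an arc. So $K$ remains a splitting. The slide takes place within $K_2$ and leaves the sets $X_i$ unchanged.

Next let $\mathcal H'$ arise by creating a 1–2 pair. The new handles are neighbourhoods of an arc $\alpha$ and a half-disk $\Delta\subset\beta\times I$, where $\beta$ is a short arc in $M-L$ and $\partial\Delta=\alpha\cup(\beta\times0)$. Isotope $K$ so that $\beta\subset K_1\cap K_2$, and take $t=0$. Then $\Delta\subset H_3$, so we may stabilise internally along $\alpha$.

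This attaches the new 1-handle to $X_1$. As in Step 1, it also adds a summand $B^2\times B^2$ to $X_2$, that is, a solid torus summand of $K_2$ with a 2-handle attached along its core. The core disk of this 2-handle is parallel to the meridian disk of the new summand of $H_3$, which is $\Delta$. So it is the new 2-handle of $\mathcal H'$, and the stabilised pseudo-trisection has the form $\mathcal T(\mathcal H',K')$.

Creating a 2–3 pair is the same move upside down. ∎

### 4.3. The uniqueness theorems

*Proof of Theorem 1.4.* Lift the moves of Lemma 2.4 to make $Y_2$ a ball in both pseudo-trisections. Then $(Y_1,Y_2\cup Y_3)$ is a Heegaard splitting of $Y$. It determines the boundary trisection up to isotopy, since $Y_2$ is a collar on a disk in the Heegaard surface.

A Heegaard stabilisation along an arc in $Y_1$ stabilises this splitting. By Reidemeister–Singer we can therefore make the two boundary trisections agree, with $Y_2$ still a ball. Now apply Lemma 4.3 and then Proposition 4.4. ∎

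*Proof of Theorem 1.3.* Let $\mathcal T$ and $\mathcal T'$ have collared sectors. Suppose first that both boundary trisections are non-trivial. By Theorem 2.3, boundary stabilisations and an isotopy make them equal. Using Lemma 2.4, apply the same boundary stabilisations to both, so that $\Sigma_1,\Sigma_3,\Sigma_2$ become disks in turn and then $Y_2$ becomes a product. Each pair $(H_i,\Sigma_i)$ is collared when $\Sigma_i$ is a disk. By Lemma 4.2 both results are fully collared, and Proposition 4.4 applies.

In general, choose a *separating* arc $\alpha\subset\Sigma_1$ for $\mathcal T$ and transfer it to $X_2$. This adds a band to $\Sigma_2$. Transfer the cocore $\beta$ of that band to $X_3$. The first transfer disconnects $\Sigma_1$, and the second adds a band that reconnects it. In every other respect they act as in the first row of the table in Lemma 4.2. The result $\mathcal S$ is therefore a pseudo-trisection with collared sectors and non-trivial boundary.

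Let $\gamma$ be a push-off of $\beta$ into $Y_1$, with ends on $\Sigma_1$. Transferring $\gamma$ to $X_3$ gives a Heegaard stabilisation $\mathcal S^h$ of $\mathcal S$. We may instead transfer $\gamma$ first. That is a Heegaard stabilisation of $\mathcal T$ whose tube joins the two sides of $\alpha$, and after it the transfers of $\alpha$ and $\beta$ are boundary stabilisations. So $\mathcal S^h$ is a stabilisation of $\mathcal T$.

Construct $\mathcal S'$ from $\mathcal T'$ in the same way. By the first case, $\mathcal S$ and $\mathcal S'$ have a common stabilisation $\mathcal Q$. Heegaard stabilisation commutes with the other moves, so $\mathcal Q^h$ is a stabilisation of $\mathcal S^h$ and $\mathcal S'^{\,h}$, and hence of $\mathcal T$ and $\mathcal T'$. ∎

## 5. Pseudo-trisection diagrams

In this section we record the consequences for diagrams. A *pseudo-trisection diagram* consists of the four surfaces $\Sigma_C,\Sigma_1,\Sigma_2,\Sigma_3$, together with a cut system for each of the six handlebodies $H_i,Y_i$.

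Here, and only here, we quote the dictionary of [FH, §4], which does not depend on the uniqueness theorem. Diagrams up to diffeomorphism, isotopy and handleslide correspond to pseudo-trisections up to diffeomorphism. Torus stabilisations of diagrams realise the internal and Heegaard stabilisations used in Section 4, and band stabilisations realise boundary stabilisations. A *shift* of diagrams is a move realising Definition 4.1.

**Corollary 5.1.** *Consider the realisation map from diagrams, modulo diffeomorphism, isotopy, handleslide, and band and torus stabilisation, to diffeomorphism types of compact connected oriented 4-manifolds with one boundary component.*

1. *It is onto, and every fibre is infinite.*
2. *It restricts to a bijection on the classes that contain a diagram with collared sectors.*
3. *It induces a bijection when shifts are added to the moves.*

*Proof.* In each case surjectivity follows from Theorem 1.1. The fibres in (1) are infinite by Theorem 1.2(2). Injectivity in (2) and (3) follows from Theorems 1.3 and 1.4 respectively. ∎
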